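\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\bsi}{\mathrm{i}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title[Polyhedral impedance obstacles and a single far-field pattern]{On generalised singular planes of Laplacian eigenfunctions and the determination of polyhedral impedance obstacles by a single far-field pattern}
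\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Diao, Liu and Zou used the behaviour of Laplacian eigenfunctions at corners to recover the exposed vertices of a polyhedral impedance obstacle in $\R^3$ from two far-field patterns, under conditions on its angles. We prove that the far-field pattern of one incident plane wave determines the whole obstacle together with its passive surface impedance. The obstacle is any solid Lipschitz polyhedron in $\R^n$, $n\geq2$, with connected exterior. It need not be convex or connected, and its angles are arbitrary. The impedance may be piecewise constant, piecewise polynomial or piecewise entire, and sound-soft and sound-hard parts are allowed. A nonzero far-field pattern determines the shape even when the incident wave is unknown. Uniqueness fails if ``entire'' is weakened to ``real-analytic''. The proof rests on an asymptotic reflection principle for derivatives of high order, which shows that the nodal and generalised singular planes of a scattering solution cannot enclose a bounded domain.

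\medskip
\noindent{\bf Keywords} Laplacian eigenfunctions, generalised singular planes, reflection principle, inverse scattering, non-convex polyhedra, impedance obstacle, a single far-field pattern

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 35R30, 35P25, 35J05, 35B60
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the nodal and generalised singular planes of Laplacian eigenfunctions and with their role in inverse obstacle scattering. Cao, Diao, Liu and Zou \cite{CDLZ} related the vanishing order of an eigenfunction at a corner formed by such planes to the angles of the corner. As an application, they considered two polyhedral obstacles in $\R^3$, with a constant impedance on each face, whose far-field patterns agree for two incident plane waves. They showed that neither obstacle has a vertex which lies outside the other and is accessible from infinity. Their hypotheses involve the rationality of the dihedral angles, the zeros of Legendre functions and, for rational obstacles, the unknown field at the vertices. In \cite{CDLZ2} they reduced the number of waves to one. Conditions on the angles remain there, and the conclusion is global only for convex obstacles.

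We prove that one plane wave determines the whole obstacle and its impedance, without convexity and without any of these conditions (Corollary~\ref{cor:plane}). The result holds in every dimension and for all passive impedances that are given piecewise by entire functions. The shape is in fact determined by any nonzero far-field pattern, without knowledge of the incident wave (Theorem~\ref{thm:main}). For piecewise real-analytic impedances uniqueness is false (Proposition~\ref{prop:sharp}). The closest earlier result is the theorem of Hu and Vashisth \cite{HV} on connected polygons in $\R^2$. To our knowledge, the non-convex problem in $\R^3$ was open even for a constant impedance. The literature is discussed further in Section~\ref{sec:inverse}.

The obstruction in three dimensions is that a solution with a Robin condition on a piece of a plane need not extend to the mirror image of its domain \cite{DL}. We therefore do not try to extend the solution. We reflect the vector of its derivatives of high order instead. This can be done up to an error so small that it remains small under analytic continuation, and hence the reflection can be repeated along any path. We now fix the setting.

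Let $n\geq2$ and $k>0$. By a \emph{Laplacian eigenfunction} in an open subset of $\R^n$ we mean a complex-valued solution of
\begin{equation}\label{eq:eig}
-\Delta u=k^2u,
\end{equation}
with no boundary condition imposed. Such a function is real-analytic. An eigenfunction in all of $\R^n$ is called an \emph{entire eigenfunction}. A \emph{plane} is an affine hyperplane, and a \emph{cell} is a nonempty, connected, relatively open subset of a plane. We write $B_r(x)$ for the open ball in $\R^n$ with centre $x$ and radius $r$. The following terminology is that of \cite{CDLZ}, where $\eta$ is constant.

\begin{definition}\label{def:cell}
Let $u$ be an eigenfunction in a neighbourhood of a cell $\Sigma$ with unit normal $\nu$. We call $\Sigma$ a \emph{nodal cell} of $u$ if $u=0$ on $\Sigma$. We call it a \emph{generalised singular cell} of $u$ if $\partial_\nu u+\eta u=0$ on $\Sigma$ for some entire function $\eta:\C^n\to\C$.
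\end{definition}

\begin{definition}\label{def:rad}
An \emph{exterior domain} is a connected open set $E\subset\R^n$ with bounded complement. An eigenfunction $w$ in $E$ is \emph{radiating} if $r^{(n-1)/2}(\partial_rw-\bsi kw)\to0$ uniformly as $r=|x|\to\infty$. Its \emph{far-field pattern} $w_\infty$ is defined by
\[
w(x)=r^{-(n-1)/2}e^{\bsi kr}\big(w_\infty(\hat x)+O(r^{-1})\big),\qquad \hat x=x/r\in\Sp .
\]
\end{definition}

We use the following standard facts; see \cite[Chapter 2]{CK} and \cite[Chapter 9]{McL}. The function $w_\infty$ is real-analytic. If $w_\infty\equiv0$, then $w\equiv0$ (Rellich's lemma). An entire radiating eigenfunction is zero. If $\Gamma$ is a sphere enclosing $\R^n\setminus E$, then
\begin{equation}\label{eq:ff}
w_\infty(\hat x)=c_{n,k}\int_\Gamma\big(w\,\partial_\nu e^{-\bsi k\hat x\cdot y}-e^{-\bsi k\hat x\cdot y}\,\partial_\nu w\big)\,{\rm d}\sigma(y),\qquad c_{n,k}\neq0 .
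\end{equation}
Finally, for $\theta\in\R^n$ the derivative $\partial_\theta w$ is radiating, with far-field pattern $\bsi k(\theta\cdot\hat x)w_\infty(\hat x)$.

Section~\ref{sec:der} gives a lower bound for the high-order derivatives of a radiating eigenfunction. Section~\ref{sec:refl} contains the reflection principle. In Section~\ref{sec:chamber} we combine the two and show that nodal and generalised singular cells cannot enclose a bounded domain. Section~\ref{sec:inverse} applies this to the inverse obstacle problem.

\section{High-order derivatives of Laplacian eigenfunctions}\label{sec:der}

We begin with two classical estimates.

\begin{lemma}\label{lem:cauchy}
Let $\theta_1,\dots,\theta_\ell\in\Sp$. If $f$ is holomorphic in the ball of $\C^n$ with centre $z$ and radius $r$, then
\begin{equation}\label{eq:cauchy}
|\partial_{\theta_1}\cdots\partial_{\theta_\ell}f(z)|\leq(\ell/r)^\ell\sup|f| .
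\end{equation}
If $v$ is an eigenfunction in $B_r(x)$, then
\begin{equation}\label{eq:interior}
|\partial_{\theta_1}\cdots\partial_{\theta_\ell}v(x)|\leq e^{kr}\big((n+1)\ell/r\big)^\ell\sup_{B_r(x)}|v| .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:cauchy}, apply Cauchy's estimate $\ell$ times with radius $r/\ell$. For \eqref{eq:interior}, note that $e^{kt}v(y)$ is harmonic in $(y,t)\in B_r(x)\times\R$, and apply the gradient estimate for harmonic functions in $\R^{n+1}$ in the same way.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\cO\subset\C^n$ be open and connected, let $K_0\subset\cO$ be a closed ball of $\R^n$, and let $K\subset\cO$ be compact. There is $\kappa\in(0,1)$ such that every bounded holomorphic function $f$ in $\cO$ satisfies
\[
\sup_K|f|\leq\big(\sup_{K_0}|f|\big)^{\kappa}\big(\sup_{\cO}|f|\big)^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Apply the two-constants theorem for a disc slit along a real segment, in one variable at a time. This gives the inequality when $K$ is a small polydisc about the centre of $K_0$. The general case follows from Hadamard's three-circles theorem along finitely many chains of balls.
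\end{proof}

By \eqref{eq:interior}, the high-order derivatives of an eigenfunction are comparatively small at points far from its singularities. The next theorem bounds them from below on a fixed ball. It is essential that the constant depends neither on the directions of differentiation nor on their number.

\begin{theorem}\label{thm:lower}
Let $w\not\equiv0$ be a radiating eigenfunction in an exterior domain $E$, and let $K_0\subset E$ be a closed ball. There is $c_0>0$ such that, for all $s\geq1$ and $\theta_1,\dots,\theta_s\in\Sp$, the operator $D=\partial_{\theta_1}\cdots\partial_{\theta_s}$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1{sN}\Big(\sup_{K_0}|D^Nw|\Big)^{1/(sN)}\geq c_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Gamma=\partial B_\rho(0)$ enclose $\R^n\setminus E$. Choose a compact neighbourhood $K$ of $\Gamma$ in $\C^n$, a connected open set $\cO\supset K\cup K_0$ and $r_0>0$ such that $w$ has a bounded holomorphic extension to the $r_0$-neighbourhood of $\cO$. Let $\kappa$ be given by Lemma~\ref{lem:two}. These choices do not involve $D$. With $\ell=sN$, Lemmas~\ref{lem:cauchy} and \ref{lem:two} give
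\begin{equation}\label{eq:low1}
\sup_\Gamma\big(|D^Nw|+|\nabla D^Nw|\big)\leq C\Big(\sup_{K_0}|D^Nw|\Big)^\kappa(\ell/r_0)^{(1-\kappa)\ell}.
\end{equation}

For $\theta\in\Sp$, the mean of $\log|\theta\cdot\omega|$ over $\omega\in\Sp$ is a finite number $-a$ depending only on $n$. Hence
\begin{equation}\label{eq:low2}
\prod_{i=1}^s|\theta_i\cdot\omega|\geq e^{-as}
\end{equation}
for all $\omega$ in a set of positive measure. Since $w_\infty\neq0$ almost everywhere, we can fix such an $\omega$ with $w_\infty(\omega)\neq0$. Take a unit vector $\omega'\perp\omega$. For $z\in\C\setminus\{0\}$ and a radiating eigenfunction $v$ in $E$, put
\begin{gather*}
\xi(z)=\frac k2\big(z(\omega+\bsi\omega')+z^{-1}(\omega-\bsi\omega')\big),\\
F_v(z)=\int_\Gamma\big(v\,\partial_\nu e^{-\bsi\xi(z)\cdot y}-e^{-\bsi\xi(z)\cdot y}\,\partial_\nu v\big)\,{\rm d}\sigma(y).
\end{gather*}
The function $F_v$ is holomorphic. If $|z|=1$, then $\xi(z)/k\in\Sp$, and $c_{n,k}F_v(z)=v_\infty(\xi(z)/k)$ by \eqref{eq:ff}. Therefore
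\begin{equation}\label{eq:low3}
F_{D^Nw}(z)=F_w(z)\prod_{i=1}^s\big(\bsi\,\theta_i\cdot\xi(z)\big)^N
\end{equation}
for $|z|=1$, and hence for all $z\neq0$.

As $F_w(1)\neq0$, the Laurent series of $F_w$ contains a term $bz^q$ with $b\neq0$. Thus $\max_{|z|=\ell}|F_w|\geq|b|\ell^q$, where $b$ and $q$ are independent of $N$. For $|z|=\ell\geq2$ we have $|\xi(z)|\leq k\ell$ and
\[
|\theta_i\cdot\xi(z)|\geq\frac k2(\ell-\ell^{-1})\,|\theta_i\cdot(\omega+\bsi\omega')|\geq\frac{k\ell}4|\theta_i\cdot\omega| .
\]
Together with \eqref{eq:low2} and \eqref{eq:low3}, this yields
\[
|b|\ell^q\big(k\ell e^{-a}/4\big)^\ell\leq C\ell e^{k\rho\ell}\sup_\Gamma\big(|D^Nw|+|\nabla D^Nw|\big).
\]
Insert \eqref{eq:low1}, take $\ell$-th roots, divide by $\ell$ and let $N\to\infty$. We obtain \eqref{eq:lower} with $c_0^\kappa=\frac k4e^{-a-k\rho}r_0^{1-\kappa}$.
\end{proof}

\section{Reflection across nodal and generalised singular planes}\label{sec:refl}

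Throughout this section we fix $L>0$ and a finite list $\Theta=(\theta_1,\dots,\theta_s)$ of vectors in $\Sp$, with repetitions allowed. We write $\mathbb B_L=\{z\in\C^n:|z|<L\}$.

\subsection{Weighted vectors of derivatives}

For an integer $N\geq1$ and a number $\Lambda\geq1$, let
\[
I_N=\{\alpha\in\N_0^s:|\alpha|\leq sN\},\qquad\alpha^*=(N,\dots,N),
\]
where $|\alpha|=\sum_i|\alpha_i|$. We equip $\C^{I_N}$ with the norm
\[
\|U\|=\max_{\alpha\in I_N}\Lambda^{-|\alpha-\alpha^*|}|U_\alpha| ,
\]
and matrices with the associated operator norm. For an analytic function $f$, put
\[
\bJ f=\big(N^{-|\alpha|}\partial_\Theta^\alpha f\big)_{\alpha\in I_N},\qquad\partial_\Theta^\alpha=\partial_{\theta_1}^{\alpha_1}\cdots\partial_{\theta_s}^{\alpha_s}.
\]
If $f$ is holomorphic in the ball with centre $z$ and radius $r$, then \eqref{eq:cauchy} gives
\begin{equation}\label{eq:J1}
|(\bJ f(z))_\alpha|\leq\max(1,s/r)^{sN}\sup|f|,\qquad\alpha\in I_N .
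\end{equation}
If $v$ is an eigenfunction in $B_r(x)$ and $\tau=(n+1)s/r$, then
\begin{equation}\label{eq:J2}
\|\bJ v(x)\|\leq e^{kr}\,\tau^{sN}\sup_{B_r(x)}|v|\qquad\text{whenever }\Lambda\geq1/\tau .
\end{equation}
Indeed, the component with index $\alpha$ is at most $e^{kr}\tau^{|\alpha|}\sup|v|$ by \eqref{eq:interior}, and its weight is at most $\Lambda^{-(sN-|\alpha|)}\leq\tau^{sN-|\alpha|}$.

We consider families of functions indexed by $(N,\Lambda)$ and defined for $N\geq N_0(\Lambda)$. The indices are usually suppressed.

\begin{definition}\label{def:rel}
A family $\mathbf e$ of $\C^{I_N}$-valued functions is \emph{negligible} on a set $K$ if
\[
\lim_{\Lambda\to\infty}\ \limsup_{N\to\infty}\ \sup_K\|\mathbf e\|^{1/N}=0 .
\]
Let $f_1,f_2$ be real-analytic near $x\in B_L(0)$. We write $f_1\prec f_2$ \emph{at} $x$ if there is a family $\bM$ of holomorphic matrix functions on $\mathbb B_L$, with $\|\bM(z)\|$ bounded independently of $z$, $N$ and $\Lambda$, such that $\bJ f_1-\bM\bJ f_2$ is negligible on a fixed neighbourhood of $x$ in $\R^n$.
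\end{definition}

\begin{lemma}\label{lem:rel}
The relation $\prec$ has the following properties.
\begin{enumerate}
\item[(i)] It is reflexive and transitive.
\item[(ii)] It is preserved when an entire eigenfunction is added to either side.
\item[(iii)] Let $f_1,f_2$ be real-analytic in a connected open set $V\subset B_L(0)$, and let $f_1\prec f_2$ at one point of $V$, with matrices $\bM$. Then $\bJ f_1-\bM\bJ f_2$ is negligible on every compact set $K\subset V$. In particular, $f_1\prec f_2$ at every point of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by multiplying the matrices. If $h$ is an entire eigenfunction, then \eqref{eq:J2} holds for $h$ with $\tau$ arbitrarily small. So $\bJ h$ is negligible on compact subsets of $\R^n$, which gives (ii).

For (iii), let $\mathbf e=\bJ f_1-\bM\bJ f_2$ be negligible on the closed ball $K_0\subset V$. Choose a connected open set $\cO\subset\mathbb B_L$ containing $K_0\cup K$ such that $f_1$ and $f_2$ are holomorphic near $\overline\cO$. By \eqref{eq:J1}, $\sup_\cO\|\mathbf e\|\leq C^N$ with $C$ independent of $N$ and $\Lambda$. Lemma~\ref{lem:two}, applied to each weighted component, gives
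\[
\sup_K\|\mathbf e\|^{1/N}\leq C^{1-\kappa}\big(\sup_{K_0}\|\mathbf e\|^{1/N}\big)^\kappa ,
\]
and the assertion follows.
\end{proof}

\subsection{The reflection principle}

\begin{theorem}\label{thm:refl}
Let $u$ be an eigenfunction near $x_0\in B_L(0)$, and let $x_0$ lie on a nodal or generalised singular cell of $u$. Let $\Pi$ be the plane of this cell and $R$ the reflection in $\Pi$. Suppose that $\Theta$ contains an orthonormal basis of $\R^n$ one of whose vectors is normal to $\Pi$. Then
\[
u\circ R\prec u\quad\text{at }x_0 .
\]
\end{theorem}

\begin{proof}
For a nodal cell, $u+u\circ R$ has zero Cauchy data on $\Pi$. Hence $u\circ R=-u$ near $x_0$, and we take $\bM=-\mathbf I$.

Now consider a generalised singular cell. Renumber $\Theta$ so that $\theta_1,\dots,\theta_n$ is the given basis and $\theta_n\perp\Pi$. We use the corresponding coordinates $x=(x',x_n)$ with origin $x_0$. Then $\partial_nu+\eta u=0$ for $x_n=0$, where
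\[
\eta(x')=\sum_{\beta\in\N_0^{n-1}}\eta_\beta\,x'^\beta
\]
converges on all of $\C^{n-1}$. Write $u=u_e+u_o$, with $u_e$ even and $u_o$ odd in $x_n$. We shall express $\bJ u_o$ through $\bJ u_e$ by a matrix of norm $O(1/N)$.

\medskip\noindent{\bf Step 1. The Cauchy problem.}
Let $Q\subset\C^{n-1}$ be a polydisc about $0$, of radius at most $1$, on which $f=u(\cdot,0)$ is holomorphic and bounded. For a bounded holomorphic function $\varphi$ on $Q$, put
\[
\cC\varphi=\sum_{l\geq0}\frac{x_n^{2l}}{(2l)!}(-\Delta_{x'}-k^2)^l\varphi .
\]
By Cauchy's estimates, the series converges in a complex neighbourhood of $0$ that is independent of $\varphi$, and $|\cC\varphi|\leq C\sup_Q|\varphi|$ there. Its sum is the unique even eigenfunction with trace $\varphi$ on $\Pi$. In particular,
\begin{equation}\label{eq:r1}
u_e=\cC f,\qquad\partial_nu_o=-\cC(\eta f).
\end{equation}
For $1\leq j\leq n-1$ we have
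\begin{equation}\label{eq:r2}
\partial_n^2\,\cC(x_j\varphi)=\big(x_j\partial_n^2-x_n\partial_j\partial_n-2\partial_j\big)\cC\varphi .
\end{equation}
Indeed, both sides are even eigenfunctions, because $x_j\partial_n-x_n\partial_j$ commutes with $\Delta$. Both have the trace $x_j(-\Delta_{x'}-k^2)\varphi-2\partial_j\varphi$.

By \eqref{eq:J1}, there are a real ball $V$ about $0$ and a constant $C_1$, both independent of $N$, $\Lambda$ and $\varphi$, such that
\begin{equation}\label{eq:r3}
|(\bJ\cC\varphi)_\alpha|\leq C_1^N\sup_Q|\varphi|,\qquad|(\bJ u_o)_\alpha|\leq C_1^N\qquad\text{on }V,\quad\alpha\in I_N .
\end{equation}

\medskip\noindent{\bf Step 2. Multiplication of the trace by a coordinate.}
Let $\epsilon_1,\dots,\epsilon_s$ be the unit multi-indices, and fix $j\leq n-1$. We define a matrix $\bX_j=\bX_j(x)$ as follows. If $\alpha_n\leq1$, set $(\bX_jU)_\alpha=0$. If $\alpha_n\geq2$, put $\alpha'=\alpha-2\epsilon_n$ and $\tilde\alpha=\alpha-\epsilon_n+\epsilon_j$, and set
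\begin{align*}
(\bX_jU)_\alpha={}&x_jU_\alpha-x_nU_{\tilde\alpha}-\frac2NU_{\tilde\alpha-\epsilon_n}\\
&+\sum_{i:\,\alpha_i'>0}\frac{\alpha_i'}N\Big((\theta_i\cdot\theta_j)\,U_{\alpha-\epsilon_i}-(\theta_i\cdot\theta_n)\,U_{\tilde\alpha-\epsilon_i}\Big).
\end{align*}
All indices on the right belong to $I_N$ and lie within distance $3$ of $\alpha$. On $\mathbb B_L$, the moduli of the coefficients have sum at most $4L+2+2s$. Hence
\begin{equation}\label{eq:r4}
\|\bX_j\|\leq\mu:=(4L+2+2s)\Lambda^3\quad\text{on }\mathbb B_L,
\end{equation}
uniformly in $N$.

Apply $N^{-|\alpha|}\partial_\Theta^{\alpha'}$ to \eqref{eq:r2} and use Leibniz's rule. This shows that $\bJ\cC(x_j\varphi)$ and $\bX_j\bJ\cC\varphi$ have the same components whenever $\alpha_n\geq2$. The other components have weight at most $\Lambda^{1-N}$. Since $|x_j|\leq1$ on $Q$, \eqref{eq:r3} gives
\begin{equation}\label{eq:r5}
\|\bJ\cC(x_j\varphi)-\bX_j\bJ\cC\varphi\|\leq\delta\sup_Q|\varphi|\quad\text{on }V,\qquad\delta:=C_1^N\Lambda^{1-N}.
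\end{equation}

\medskip\noindent{\bf Step 3. Multiplication of the trace by $\eta$.}
Write $\bX^\beta=\bX_1^{\beta_1}\cdots\bX_{n-1}^{\beta_{n-1}}$ for the pointwise matrix product. By \eqref{eq:r4}, \eqref{eq:r5} and induction on $|\beta|$,
\[
\|\bJ\cC(x'^\beta f)-\bX^\beta\bJ u_e\|\leq|\beta|\,\mu^{|\beta|}\,\delta\sup_Q|f|\quad\text{on }V .
\]
Because $\eta$ is entire, the number
\[
A_\Lambda=\sum_\beta(1+|\beta|)\,|\eta_\beta|\,\mu^{|\beta|}
\]
is finite for every $\Lambda$, and it does not depend on $N$. Thus $\mathbf H=\sum_\beta\eta_\beta\bX^\beta$ is holomorphic on $\mathbb B_L$, with $\|\mathbf H\|\leq A_\Lambda$. Summing over $\beta$ and using \eqref{eq:r1}, we find
\begin{equation}\label{eq:r6}
\|\bJ\partial_nu_o+\mathbf H\bJ u_e\|\leq A_\Lambda\,\delta\sup_Q|f|\quad\text{on }V .
\end{equation}

\medskip\noindent{\bf Step 4. The reflection matrix.}
Let $(\mathbf SU)_\alpha=U_{\alpha-\epsilon_n}$ if $\alpha_n\geq1$, and $(\mathbf SU)_\alpha=0$ otherwise. Then $\|\mathbf S\|\leq\Lambda$. The vectors $\bJ u_o$ and $N^{-1}\mathbf S\bJ\partial_nu_o$ have the same components whenever $\alpha_n\geq1$. By \eqref{eq:r3}, their difference has norm at most $\delta$ on $V$. Put $\bB=-N^{-1}\mathbf S\mathbf H$. By \eqref{eq:r6},
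\[
\|\bJ u_o-\bB\bJ u_e\|\leq\big(1+\Lambda A_\Lambda\sup_Q|f|\big)\,C_1^N\Lambda^{1-N}\quad\text{on }V .
\]
The $N$-th root of the right-hand side tends to $C_1/\Lambda$. Hence $\bJ u_o-\bB\bJ u_e$ is negligible on $V$.

For $N\geq2\Lambda A_\Lambda$ we have $\|\bB\|\leq1/2$ on $\mathbb B_L$. Then $\bM=(\mathbf I-\bB)(\mathbf I+\bB)^{-1}$ is holomorphic on $\mathbb B_L$, and $\|\bM\|\leq3$. Since $u\circ R=u_e-u_o$,
\[
\bJ(u\circ R)-\bM\bJ u=-(\mathbf I+\bM)(\bJ u_o-\bB\bJ u_e),
\]
which is negligible on $V$.
\end{proof}

\begin{remark}
For constant $\eta$, the function $(\partial_n+\eta)u$ is odd, so $(\partial_n-\eta)(u\circ R)=(\partial_n+\eta)u$. Integration of this identity along normal lines gives the non-local formula of Diaz and Ludford \cite{DL}. In the proof above, the integration is replaced by the shift $N^{-1}\mathbf S$, which acts pointwise. This is in the spirit of the symbol calculus of analytic microlocal analysis, although no result of that theory is used.
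\end{remark}

\section{Domains enclosed by nodal and generalised singular planes}\label{sec:chamber}

In the application, the boundary conditions are satisfied by the sum of a radiating and an entire eigenfunction. The following definition allows for this.

\begin{definition}\label{def:chamber}
Let $w$ be an eigenfunction in an exterior domain $E$, and let $P\subset E$ be a nonempty bounded open set. Suppose that $\partial P$ is contained in the union of distinct planes $\Pi_1,\dots,\Pi_p$. Let $Z$ be a subset of this union which has surface measure zero and contains all $\Pi_i\cap\Pi_{i'}$, $i\neq i'$.

We call $P$ a \emph{chamber} of $w$ if the planes and $Z$ can be chosen with the following property. Let $z\in(\partial P\cap\Pi_i)\setminus Z$, let $V$ be a sufficiently small ball about $z$, and let $V^+$ be a component of $V\setminus\Pi_i$ contained in $P$. Then $w|_{V^+}$ extends to an eigenfunction $\widetilde w$ in $V$, and $V\cap\Pi_i$ is a nodal or generalised singular cell of $\widetilde w+h$ for some entire eigenfunction $h$. The function $h$ may depend on $z$ and $V^+$.
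\end{definition}

Reflection along a path to infinity was introduced for sound-soft scatterers by Alessandrini and Rondi \cite{AR}; see also \cite{LZ06}. We use a variant in which the whole path is folded into $P$, in the manner of a billiard trajectory.

\begin{lemma}\label{lem:fold}
Let $E$, $P$, $\Pi_i$ and $Z$ be as in the first paragraph of Definition~\ref{def:chamber}, and let $r_1>0$. There are a polygonal path $\gamma:[0,1]\to E$ with $\gamma(0)\in P$ and $|\gamma(1)|>r_1$, times $0=t_0<t_1<\dots<t_m<t_{m+1}=1$, and isometries $g_0=\mathrm{id},g_1,\dots,g_m$ of $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] For $0\leq j\leq m$ and $t_j<t<t_{j+1}$ we have $g_j\gamma(t)\in P$. Moreover $g_m\gamma(1)\in P$.
\item[(b)] For $1\leq j\leq m$, the point $z_j=g_{j-1}\gamma(t_j)$ belongs to $\partial P\setminus Z$. We have $g_j=R_jg_{j-1}$, where $R_j$ is the reflection in the unique plane $\Pi_{i(j)}$ containing $z_j$.
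\item[(c)] For every small ball $V$ about $z_j$, there is a component $V^+\subset P$ of $V\setminus\Pi_{i(j)}$ which contains $g_{j-1}\gamma(t_j-\varepsilon)$ and $g_j\gamma(t_j+\varepsilon)$ for all small $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the countable group generated by the reflections in $\Pi_1,\dots,\Pi_p$. Put $\Pi^*=\bigcup_{g\in\mathcal G}\bigcup_ig\Pi_i$ and $Z^*=\bigcup_{g\in\mathcal G}gZ$. If $x\notin\Pi^*$, the segment $[x,y]$ misses $Z^*$ for almost every $y$. Indeed, the exceptional points $y$ lie in countably many cones with apex $x$ over null subsets of planes that do not contain $x$.

Take a polygonal path in $E$ from $P$ to $\{|x|>r_1\}$, and perturb its vertices one after another. We obtain a path $\gamma$ that misses $Z^*$ and whose vertices, including the endpoints, lie outside $\Pi^*$. It meets each plane $g\Pi_i$ only finitely often, and always crosses it transversally.

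Suppose that $t_{j-1}$ and $g_{j-1}\in\mathcal G$ have been defined, and that $g_{j-1}\gamma(t)\in P$ for $t$ slightly larger than $t_{j-1}$. If this remains true on $(t_{j-1},1]$, we stop. Otherwise let $t_j$ be the first later time at which $g_{j-1}\gamma$ meets $\partial P$. Then $t_j<1$ and $z_j\notin Z$, by the choice of $\gamma$. Define $g_j$ as in (b). The half-ball $V^+$ from which $g_{j-1}\gamma$ arrives meets $P$ and misses $\partial P$, so $V^+\subset P$. Transversality gives (c), and the construction continues.

It remains to show that the construction stops. If it does not, then $t_j\uparrow t_*\leq1$. Since $|z_{j+1}-z_j|=|\gamma(t_{j+1})-\gamma(t_j)|$ and $\gamma$ has finite length, $z_j$ converges to a point $z_*$. There are only finitely many planes $\Pi_i$, so $z_*\in\Pi_{i(j)}$ for all large $j$. Hence $g_j^{-1}z_*$ is eventually independent of $j$. As
\[
|g_j^{-1}z_*-\gamma(t_j)|=|z_*-z_j|\to0,
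\]
this point is $\gamma(t_*)$. It follows that $z_*\notin Z$, so $z_*$ lies on exactly one of the planes, say $\Pi$. Thus $\Pi_{i(j)}=\Pi$ for all large $j$, and the plane $g_j^{-1}\Pi$ is eventually independent of $j$. It contains $\gamma(t_j)$ for infinitely many $j$, which contradicts the choice of $\gamma$.
\end{proof}

We can now prove the main structural result. It involves no condition on the angles of $P$ or on the behaviour of $w$ at the edges and vertices of $P$.

\begin{theorem}\label{thm:chamber}
Let $w$ be a radiating eigenfunction in an exterior domain $E$. If $w$ has a chamber, then $w\equiv0$.
\end{theorem}

\begin{proof}
Suppose that $w\not\equiv0$ has a chamber $P$. A component of a chamber is again a chamber, so we may assume that $P$ is connected. Fix a closed ball $K_0\subset P$, let $c_0$ be the constant of Theorem~\ref{thm:lower}, and choose $r$ such that
\begin{equation}\label{eq:c1}
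(n+1)/r<c_0 .
\end{equation}
Choose $\rho$ with $P\cup(\R^n\setminus E)\subset B_\rho(0)$, and apply Lemma~\ref{lem:fold} with $r_1=r+3\rho$. Then $m\geq1$. The set $P'=g_m^{-1}P$ contains $\gamma(1)$ and has diameter at most $2\rho$. Hence
\begin{equation}\label{eq:c2}
\overline{B_r(x)}\subset E\qquad\text{for all }x\in P' .
\end{equation}
For each $1\leq j\leq m$, choose an orthonormal basis containing a normal of the plane $\Pi_j'=g_{j-1}^{-1}\Pi_{i(j)}$. Let $\Theta$ be the list of these $s=nm$ vectors, and let $B_L(0)$ contain $\gamma([0,1])\cup P'$. We use Section~\ref{sec:refl} with these $\Theta$ and $L$.

We claim that, for $0\leq j\leq m$,
\begin{equation}\label{eq:c3}
w\circ g_j\prec w\quad\text{at }\gamma(t),\qquad t_j<t<t_{j+1}.
\end{equation}
Both functions are analytic near this arc, by Lemma~\ref{lem:fold}(a). By Lemma~\ref{lem:rel}(iii), it therefore suffices to prove \eqref{eq:c3} for one value of $t$.

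The case $j=0$ is trivial. Assume the claim for $j-1$. Let $V^+$ be the half-ball of Lemma~\ref{lem:fold}(c), and let $\widetilde w$ and $h$ be given by Definition~\ref{def:chamber} at $z_j$. The functions $\widetilde w\circ g_{j-1}$ and $w$ are analytic in a ball about $\gamma(t_j)$, and the first agrees with $w\circ g_{j-1}$ near $\gamma(t_j-\varepsilon)$. Lemma~\ref{lem:rel}(iii) gives
\[
\widetilde w\circ g_{j-1}\prec w\quad\text{at }\gamma(t_j).
\]
The eigenfunction $(\widetilde w+h)\circ g_{j-1}$ has a nodal or generalised singular cell in $\Pi_j'$ containing $\gamma(t_j)$. The reflection in $\Pi_j'$ is $g_{j-1}^{-1}g_j$. Theorem~\ref{thm:refl} and Lemma~\ref{lem:rel}(ii) therefore give
\[
\widetilde w\circ g_j\prec\widetilde w\circ g_{j-1}\quad\text{at }\gamma(t_j).
\]
By transitivity, $\widetilde w\circ g_j\prec w$ at $\gamma(t_j)$, and hence at all nearby points. Near $\gamma(t_j+\varepsilon)$ we have $\widetilde w\circ g_j=w\circ g_j$. This proves \eqref{eq:c3}.

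Both $w\circ g_m$ and $w$ are analytic in the connected set $P'$. By \eqref{eq:c3} and Lemma~\ref{lem:rel}(iii), there are uniformly bounded matrices $\bM$ such that $\mathbf e=\bJ(w\circ g_m)-\bM\bJ w$ is negligible on $K'=g_m^{-1}K_0$. The component of $\bJ(w\circ g_m)$ with index $\alpha^*$ has weight $1$. It equals $N^{-sN}(D^Nw)\circ g_m$, where $D$ is the product of the derivatives along the images of $\theta_1,\dots,\theta_s$ under the linear part of $g_m$. By \eqref{eq:J2} and \eqref{eq:c2}, for large $\Lambda$ and $N\geq N_0(\Lambda)$,
\[
N^{-sN}\sup_{K_0}|D^Nw|\leq C\Big(\frac{(n+1)s}r\Big)^{sN}+\sup_{K'}\|\mathbf e\| .
\]
The left-hand side does not depend on $\Lambda$. Take $(sN)$-th roots, let $N\to\infty$, and then let $\Lambda\to\infty$. We obtain
\[
\limsup_{N\to\infty}\frac1{sN}\Big(\sup_{K_0}|D^Nw|\Big)^{1/(sN)}\leq\frac{n+1}r .
\]
In view of \eqref{eq:c1}, this contradicts Theorem~\ref{thm:lower}.
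\end{proof}

\section{Unique identifiability for the inverse obstacle problem}\label{sec:inverse}

Let $\Omega\subset\R^n$ be a nonempty bounded open set with Lipschitz boundary and connected exterior, and let $\nu$ be its outward unit normal. The incident wave $u^i$ is an entire eigenfunction. The main example is the plane wave $e^{\bsi kx\cdot d}$ with $d\in\Sp$. The total field $u=u^i+u^s$ is of class $H^1$ on bounded open subsets of $\R^n\setminus\overline\Omega$ and satisfies
\begin{equation}\label{eq:forward}
\begin{cases}
\Delta u+k^2u=0&\text{in }\R^n\setminus\overline\Omega,\\
\partial_\nu u+\eta u=0&\text{on }\partial\Omega,\\
u^s\ \text{is radiating}.
\end{cases}
\end{equation}
The impedance $\eta$ takes values in $\C\cup\{\infty\}$, and $\eta=\infty$ stands for the condition $u=0$. We call $\eta$ \emph{passive} if $\operatorname{Im}\eta\geq0$ wherever it is finite. For the well-posedness of \eqref{eq:forward} with passive impedances we refer to \cite{CK,McL}. Our uniqueness proof applies to any solution of \eqref{eq:forward}. The inverse problem is to recover $(\Omega,\eta)$ from the far-field pattern $u_\infty$ of $u^s$ for one incident wave.

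For sound-soft polyhedra this was solved by Alessandrini and Rondi \cite{AR}, following the work of Cheng and Yamamoto \cite{CY} on polygons. Sound-hard polyhedra were treated by Liu and Zou \cite{LZ06} with $n$ waves, and by Elschner and Yamamoto \cite{EY} with one. Uniqueness for partially coated polyhedra was stated in \cite{LZ07}, but a gap in the proof is pointed out in \cite{HV}. For convex polyhedra of impedance type, see \cite{CDLZ,CDLZ2,HVY}.

Hu and Vashisth \cite{HV} treated connected polygons in $\R^2$ with a constant or entire impedance, and indicated the extension to piecewise holomorphic impedances and mixed conditions. They continue the field out of the region between two obstacles by a reflection formula that is specific to two dimensions. The non-convex polyhedral problem is recorded as open in \cite{HSV}; see also \cite{HVY}. Recently Diao, Liu and Tao \cite{DLT} proved uniqueness for nowhere analytic impedances. They note that the constant-impedance case is available only in two dimensions, and that the case of general bounded impedances is open. We settle the former affirmatively in all dimensions, and the latter negatively.

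\begin{definition}\label{def:adm}
With $\Omega$ as above, $(\Omega,\eta)$ is an \emph{admissible polyhedral obstacle} if the following conditions hold.
\begin{itemize}
\item The boundary $\partial\Omega$ is contained in finitely many planes.
\item There is a closed set $Z_\Omega\subset\partial\Omega$ of surface measure zero such that each point of $\partial\Omega\setminus Z_\Omega$ has a flat neighbourhood in $\partial\Omega$ on which either $\eta\equiv\infty$ or $\eta$ is the restriction of an entire function.
\end{itemize}
If all these entire functions can be taken to be constants, we call $\eta$ \emph{piecewise constant}.
\end{definition}

Thus $\Omega$ may have several components, and a face may carry several coatings separated by curved interfaces. Every obstacle considered in \cite{CDLZ}, rational or irrational, is admissible.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $k>0$. For $j=1,2$, let $(\Omega_j,\eta_j)$ be an admissible polyhedral obstacle, let $u_j^i$ be an entire eigenfunction, and let $u_j=u_j^i+u_j^s$ solve the corresponding problem \eqref{eq:forward}. If
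\begin{equation}\label{eq:same}
u_{1,\infty}=u_{2,\infty}\not\equiv0\quad\text{on }\Sp,
\end{equation}
then $\Omega_1=\Omega_2$. Moreover, $\eta_1=\eta_2$ almost everywhere if $u_1^i=u_2^i$, or if both impedances are piecewise constant.
\end{theorem}

\begin{proof}
Put $E_j=\R^n\setminus\overline{\Omega_j}$, and let $G$ be the unbounded component of $E_1\cap E_2$. By Rellich's lemma, $u_1^s=u_2^s$ in $G$. As in Schiffer's classical argument (see \cite[Chapter 5]{CK}), we consider the bounded open set $P=E_1\setminus\overline G$. Suppose that $P\neq\emptyset$. We show that $P$ is a chamber of the eigenfunction $w=u_1^s$ in $E_1$.

We have $\partial P\cup\partial G\subset\partial\Omega_1\cup\partial\Omega_2$, and the latter set lies in finitely many planes $\Pi_i$. Let $Z$ be the union of $Z_{\Omega_1}$, $Z_{\Omega_2}$ and the pairwise intersections of these planes. Let $z\in(\partial P\cap\Pi_i)\setminus Z$, and let $V$ be a small ball about $z$ that misses $Z$ and the other planes. Let $V^\pm$ be the components of $V\setminus\Pi_i$, with $V^+\subset P$. Neither half-ball meets $\partial\Omega_1\cup\partial\Omega_2$. There are two cases.

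\medskip\noindent{\bf Case 1.} Suppose that $z\in\partial\Omega_1$. Then $V^-\subset\Omega_1$ and $V\cap\Pi_i\subset\partial\Omega_1$. On the flat face of $V^+$, the eigenfunction $u_1$ satisfies either the Dirichlet condition or a Robin condition with an analytic coefficient. A weak solution of such a problem is real-analytic up to that face \cite[Chapter 6]{Morrey}. After shrinking $V$, the function $w|_{V^+}$ therefore extends to an eigenfunction in $V$. The condition of Definition~\ref{def:chamber} holds with $h=u_1^i$.

\medskip\noindent{\bf Case 2.} Suppose that $z\notin\partial\Omega_1$. We may then assume $V\subset E_1$. Since $z\in E_1\cap\partial P$, we have $z\in\partial G$, and thus $z\in\partial\Omega_2$. The open set $G$ meets $V$ but not $V^+$, so $V^-\subset G$. Consequently $V^+\subset\Omega_2$ and $V\cap\Pi_i\subset\partial\Omega_2$. Now $w+u_2^i$ is an eigenfunction in $V$ which equals $u_2$ in $V^-$. Hence it satisfies the boundary condition of the second obstacle on $V\cap\Pi_i$. The condition of Definition~\ref{def:chamber} holds with $h=u_2^i$.

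\medskip
Theorem~\ref{thm:chamber} now gives $w\equiv0$, contrary to \eqref{eq:same}. Hence $E_1\subset\overline G$, and by symmetry $E_2\subset\overline G$. So $\overline{E_1}=\overline G=\overline{E_2}$, and taking complements gives $\Omega_1=\Omega_2$. In particular, $u_1^s=u_2^s=w$ in $E_1$.

We turn to the impedances. If they do not agree almost everywhere, there is a cell $\Sigma\subset\partial\Omega_1\setminus Z$ at every point of which $\eta_1\neq\eta_2$. We may assume that $\Sigma\subset\{x_n=0\}$, that $\partial_\nu=\partial_n$, and that $\eta_1$ is finite on $\Sigma$. As in Case~1, $w$ extends analytically across $\Sigma$.

Suppose first that $u_1^i=u_2^i$. Then $u_1=u_2$, and the two boundary conditions give $u_1=\partial_nu_1=0$ on $\Sigma$. Hence $u_1\equiv0$. So $w=-u_1^i$ is both entire and radiating, and therefore zero. This contradicts \eqref{eq:same}.

Suppose instead that $\eta_1$ and $\eta_2$ are constant on $\Sigma$. Then $w+h=0$ on $\Sigma$ for an entire eigenfunction $h$. Indeed, we take $h=u_2^i$ if $\eta_2=\infty$, and otherwise
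\[
h=\frac{(\partial_n+\eta_1)u_1^i-(\partial_n+\eta_2)u_2^i}{\eta_1-\eta_2}.
\]
Thus $w+h$ is odd in $x_n$ near $\Sigma$, and $\partial_n(w+h)$ is even. By the first boundary condition, $\partial_n(w+h)$ agrees on $\Sigma$ with the entire eigenfunction $h_1=(\partial_n+\eta_1)(h-u_1^i)$. Near $\Sigma$ it therefore equals the even part of $h_1$, since the two have the same Cauchy data. By analytic continuation, $\partial_nw$ agrees in $E_1$ with an entire eigenfunction. Being radiating, it vanishes. Hence $\hat x_nw_\infty(\hat x)\equiv0$, which again contradicts \eqref{eq:same}.
\end{proof}

For a plane wave and a passive impedance, the far-field pattern cannot vanish identically. This gives the unconditional result announced in the introduction.

\begin{corollary}\label{cor:plane}
Fix $n\geq2$, $k>0$ and $d\in\Sp$. Let $(\Omega_1,\eta_1)$ and $(\Omega_2,\eta_2)$ be admissible polyhedral obstacles with passive impedances. If their far-field patterns for the incident wave $e^{\bsi kx\cdot d}$ agree on a nonempty open subset of $\Sp$, then
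\[
\Omega_1=\Omega_2\qquad\text{and}\qquad\eta_1=\eta_2\ \text{almost everywhere}.
\]
\end{corollary}

\begin{proof}
By analyticity, the patterns agree on $\Sp$. By Theorem~\ref{thm:main}, it suffices to exclude $u_{1,\infty}\equiv0$. In that case $u_1=e^{\bsi kx\cdot d}$, so $\eta_1=-\bsi k\,d\cdot\nu$ almost everywhere. Passivity gives $d\cdot\nu\leq0$. Since $\int_{\partial\Omega_1}d\cdot\nu\,{\rm d}\sigma=0$, it follows that $d\cdot\nu=0$ almost everywhere. This is impossible, because $\int_{\partial\Omega_1}(x\cdot d)(d\cdot\nu)\,{\rm d}\sigma=|\Omega_1|>0$.
\end{proof}

Finally, we show that entire functions cannot be replaced by real-analytic ones in Definition~\ref{def:adm}, even for only one of the two obstacles. We use the familiar observation that a field $u$ satisfies an impedance condition, with $\eta=-\partial_\nu u/u$, on any surface where it has no zeros.

\begin{proposition}\label{prop:sharp}
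Let $(\Omega,\eta)$ be an admissible polyhedral obstacle, where $\eta$ is a constant with $\operatorname{Im}\eta>0$. Fix an incident plane wave. There are infinitely many polyhedra $\widetilde\Omega$, with bounded, piecewise real-analytic impedances $\widetilde\eta$ satisfying $\operatorname{Im}\widetilde\eta>0$, which have the same far-field pattern as $(\Omega,\eta)$.
\end{proposition}

\begin{proof}
The total field $u$ extends analytically across the interior of a face of $\Omega$. It does not vanish identically on that face, since otherwise its Cauchy data would vanish. Choose an interior point $z$ of the face with $u(z)\neq0$. Form $\widetilde\Omega$ by attaching to $\Omega$ a pyramid whose base is a small simplex about $z$ in the face.

Put $\widetilde\eta=-\partial_{\widetilde\nu}u/u$ on the lateral faces of the pyramid, where $\widetilde\nu$ is their outward normal, and put $\widetilde\eta=\eta$ elsewhere. If the pyramid is small and flat enough, then $\widetilde\eta$ is real-analytic on each closed lateral face and is as close as we wish to $-\partial_\nu u(z)/u(z)=\eta$. The restriction of $u$ solves \eqref{eq:forward} for $(\widetilde\Omega,\widetilde\eta)$, so the far-field pattern is unchanged.
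\end{proof}

\begin{remark}
The restriction to solid obstacles is also needed, since a sound-hard screen parallel to $d$ does not scatter $e^{\bsi kx\cdot d}$. When the two incident waves differ and the impedances are not piecewise constant, Theorem~\ref{thm:main} asserts only that the shapes agree. The flatness of the faces is used in both Theorem~\ref{thm:refl} and Lemma~\ref{lem:fold}, and we make no claim about Schiffer's problem for curved obstacles.
\end{remark}

\end{document}
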